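\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\gM}{g\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\mathcal{P}}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ro}{\mathrm{ro}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\res}{{\restriction}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}

\title{Grounds of symmetric extensions and the choiceless mantle}
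\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show in $\ZF$ that if a symmetric extension of $M$ contains a Cohen real over $M$, then it is a forcing extension of an intermediate model of a Cohen extension of $M$, and $M$ is the intersection of two of its grounds. We use this to answer Usuba's questions about the mantle. If the axiom of choice is forceable and there is a Cohen real over the generic mantle, then the mantle equals the generic mantle and satisfies $\ZFC$. Without the Cohen real, the mantle can fail both Power Set and Separation.
\end{abstract}

\section{Introduction}

A \emph{ground} of $V$ is an inner model of which $V$ is a set-forcing extension. The \emph{mantle} $\MM$ is the intersection of all grounds, and the \emph{generic mantle} $\gM$ is the intersection of the mantles of all generic extensions. These notions are due to Fuchs-Hamkins-Reitz \cite{FHR}. The central structure theorem in $\ZFC$, due to Usuba \cite{U1}, is that grounds are downward directed. It implies that $\MM$ is a model of $\ZFC$, is unchanged by forcing, and equals $\gM$.

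Usuba \cite{U2} began the study of grounds without the Axiom of Choice ($\AC$). Say that $\AC$ is \emph{forceable} if some poset forces it. This holds in $L(\bb R)$ and in every symmetric extension of a model of $\ZFC$. Usuba proved that if $\AC$ is forceable, then the grounds are uniformly definable and $\gM$ is a model of $\ZFC$. He also showed that downward directedness can fail. He left open whether the mantle satisfies $\ZF$ or $\ZFC$, and whether $\MM=\gM$. We answer both questions. \textbf{We work in $\ZF$, and a ground is only required to satisfy $\ZF$.}

The answers come from a theorem comparing symmetric extensions with forcing. A symmetric extension of $M$ is usually not a forcing extension of $M$, because forcing preserves $\AC$. It turns out that the difference between the two methods fits inside a single Cohen extension.

\begin{theorem}\label{thmA}
Suppose $V$ is a symmetric extension of a model $M$ of $\ZF$, and $V$ contains a Cohen real over $M$.
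\begin{enumerate}
\item $V$ has a ground $W$ such that $M\subseteq W\subseteq M[d]$, where $d$ is a Cohen real over $M$ lying in a generic extension of $V$.
\item $M$ is the intersection of two grounds of $V$.
\end{enumerate}
\end{theorem}

For instance, the Solovay model and the Feferman-Levy model built over $L$ are obtained by forcing alone over inner models of Cohen extensions of $L$. We also prove a version for other posets (Theorem \ref{main}), and a local version which applies to every symmetric extension of a model of $\ZFC$ (Corollary \ref{local}).

Theorem \ref{thmA} supplies so many grounds that the $\ZFC$ description of the mantle survives in the familiar choiceless models.

\begin{theorem}\label{thmB}
Suppose $\AC$ is forceable and there is a Cohen real over $\gM$. Then $\MM=\gM$. In particular $\MM$ is a model of $\ZFC$, and it is the mantle of every generic extension of $V$.
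\end{theorem}

This applies to the two models just mentioned, to Cohen's model, and to $L(\bb R)$ under determinacy. In general, however, both of Usuba's questions have a negative answer.

\begin{theorem}\label{thmC}
There is a symmetric extension of $L$ which satisfies $\DC$ and in which:
\begin{enumerate}
\item $\AC$ is forceable, so the grounds are uniformly definable.
\item $\MM$ satisfies neither Power Set nor Separation.
\item $\gM=L\neq\MM$, and adding one Cohen real changes the mantle to $L$.
\end{enumerate}
\end{theorem}

The ground in Theorem \ref{thmA} belongs to a known family of models. Monro \cite{Mo1} built models by repeatedly adding generic subsets of the previous stage, and the Bristol model \cite{K} continues such a construction through the ordinals inside $L[d]$. Hayut-Shani \cite{HS} did the same inside a Cohen extension of an arbitrary model, using a tree to pass limit stages. Our towers are a variant of their structure. The new step is to build the tower in the larger model $V$, where it is big enough to code any prescribed set, and to observe that it is nevertheless generically isomorphic to a tower in $M$.

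That forcing over a choiceless model can create new failures of choice goes back to Monro \cite{Mo2}. Theorem \ref{thmA} is also similar in spirit to Freyd's representation of Grothendieck toposes over a single permutation topos \cite{F}. The proof of Theorem \ref{thmC} combines Theorem \ref{main} with a Suslin tree in the style of Jensen and an approximation argument in the style of Hamkins \cite{H} and Mitchell \cite{Mi}.

\section{Preliminaries}

A \emph{model} is a transitive model of $\ZF$ containing all ordinals. Inner models are assumed to be \emph{classes}, meaning that Replacement holds with the model as a predicate. As usual, talk of generic extensions of $V$ abbreviates statements about forcing. We write $M_\alpha=M\cap V_\alpha$ and $M(X)=\bigcup_\alpha L(M_\alpha\cup\{X\})$. Thus $M(X)$ is the least model which includes $M$ and contains $X$.

A model $M\subseteq V$ is a \emph{symmetric ground} of $V$ if it is a ground of some generic extension of $V$. This is equivalent to $V$ being a symmetric extension of $M$ in the usual sense \cite{U3}.

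\begin{theorem}[Grigorieff \cite{G}]\label{grig}
A ground of a ground is a ground. If $M$ is a ground of $U$ and $M\subseteq N\subseteq U$ is a model, then $N$ is a ground of $U$ if and only if $N=M(X)$ for some $X$.
\end{theorem}

In particular, if $M$ is a symmetric ground of $V$, then $V=M(X)$ for some $X$, and $M(Y)$ is a symmetric ground of $V$ for every $Y\in V$.

\begin{theorem}[Solovay, see \cite{FHR}]\label{solovay}
If $G\times H$ is generic over $M$, then $M[G]\cap M[H]=M$.
\end{theorem}

\begin{theorem}[Usuba \cite{U2}]\label{usuba}
Suppose $\AC$ is forceable. Then the grounds are uniformly definable in $V$ and in its generic extensions, and $V$ has a definable symmetric ground satisfying $\AC$. If $V$ satisfies $\AC$, then every ground includes a ground satisfying $\AC$.
\end{theorem}

So in a model of $\ZFC$, the mantle does not depend on whether grounds are required to satisfy $\AC$.

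\begin{theorem}[Usuba \cite{U1}, in $\ZFC$]\label{ddg}
Every set-indexed family of grounds satisfying $\AC$ has a common ground satisfying $\AC$. The mantle is a model of $\ZFC$, and it is the same in all generic extensions.
\end{theorem}

We use two facts about forcing over models of $\ZFC$; see Chapter 15 of \cite{J}. By \emph{Easton's lemma}, if $|\bb P|<\ka$, $\ka$ is regular and $\bb T$ is $\ka$-closed, then $\bb T$ adds no sequence of ordinals of length $<\ka$ to the $\bb P$-extension. By the \emph{intermediate model theorem}, every model of $\ZFC$ between $K$ and $K[G]$ has the form $K[G\cap\bb A]$, for a complete subalgebra $\bb A\in K$ of the algebra used.

The next two lemmas are also standard. The second is essentially in \cite{G}.

\begin{lemma}\label{minimal}
Let $M$ be a model and $N\supseteq M$ a transitive class. If every subset of $M$ which lies in $N$ lies in $M$, then $N=M$. If $N$ is a model and $M$ satisfies $\AC$, it suffices to assume this for sets of ordinals.
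\end{lemma}
\begin{proof}
An element of $N\setminus M$ of least rank is a subset of some $M_\alpha$. If $M$ satisfies $\AC$, a well-ordering of $M_\alpha$ in $M$ turns it into a set of ordinals.
\end{proof}

\begin{lemma}\label{subset}
Let $W$ be a symmetric ground of $V$. If $V=W(E)$ for a set $E\subseteq W$, then $W$ is a ground of $V$.
\end{lemma}
\begin{proof}
Let $V\subseteq W[J]$, where $J$ is $W$-generic on a complete Boolean algebra of $W$. Fix $Y\in W$ with $E\subseteq Y$, and a name $\dot E$ for $E$. In $W$, let $D_0$ be the set of Boolean values $\|\check y\in\dot E\|$ for $y\in Y$. Obtain $D_{\xi+1}$ by adding to $D_\xi$ the complements of its members and the suprema of its subsets, and take unions at limits. The sequence stabilizes at a complete subalgebra $\bb D$. The filter $J\cap\bb D$ is $W$-generic, and $E\in W[J\cap\bb D]$.

Conversely, $E$ determines $J\cap D_0$. Moreover $J\cap D_\xi$ determines $J\cap D_{\xi+1}$, since $-b\in J$ iff $b\notin J$, and $\bigvee Z\in J$ iff $Z\cap J\neq\emptyset$ for $Z\in W$. This recursion can be carried out in $V$. So $J\cap\bb D\in V$, and $V=W[J\cap\bb D]$.
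\end{proof}

\section{Towers}

In this section we describe a structure which can be made as large as we like, whose elements are all determined by a countable base, and whose isomorphism type is unique once it is made countable.

\begin{definition}
Let $\theta$ be an ordinal. A \emph{$\theta$-tower} $\A$ consists of the following data.
\begin{itemize}
\item Pairwise disjoint sets $T_\alpha$ ($\alpha\le\theta$) of \emph{nodes} and $B_\alpha$ ($\alpha<\theta$) of \emph{tests}.
\item Maps $t\mapsto t\res\beta$ from $T_\alpha$ to $T_\beta$ for $\beta\le\alpha$, such that $t\res\alpha=t$ and $(t\res\beta)\res\gamma=t\res\gamma$ for $\gamma\le\beta$.
\item A value $\chi(b,t)\in2$ for each $b\in B_\alpha$ and $t\in T_\alpha\cup T_{\alpha+1}$.
\end{itemize}
We require:
\begin{enumerate}
\item[(T1)] A node of limit level is determined by its proper restrictions.
\item[(T2)] For $\alpha<\theta$, every finite partial function from $T_\alpha\cup T_{\alpha+1}$ to $2$ is extended by $\chi(b,\cdot)$ for infinitely many $b\in B_\alpha$.
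\item[(T3)] Let $\delta\le\gamma\le\theta$, where either $\delta=0$, or $\delta=\beta+1$ and a node $s\in T_\beta$ is given. Let $f$ be a $2$-valued function on a finite set of pairs $(b,\xi)$, each with $\delta\le\xi\le\gamma$, $b\in B_\alpha$ and $\xi\in\{\alpha,\alpha+1\}$ for some $\alpha$. Then there is $t\in T_\gamma$ such that $\chi(b,t\res\xi)=f(b,\xi)$ for all $(b,\xi)\in\dom(f)$, and $t\res\beta=s$ if $\delta>0$. Moreover, $t\res\delta$ can be chosen outside any given finite set.
\end{enumerate}
\end{definition}

Being a $\theta$-tower is absolute between models.

\begin{lemma}\label{unique}
Any two countable $\theta$-towers are isomorphic.
\end{lemma}
\begin{proof}
Call a subset of a tower \emph{finitely generated} if it consists of finitely many tests together with all restrictions of finitely many nodes. Such a set meets each level in a finite set. Let $\pi:P\to P'$ be an isomorphism between finitely generated subsets of the two towers. By the back-and-forth argument, it suffices to extend $\pi$ to any given element outside $P$. For a test, use (T2).

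Let $t\in T_\gamma\setminus P$, and let $\delta$ be least with $t\res\delta\notin P$. We claim that $\delta$ is not a limit. Otherwise a single generator $t'$ of $P$ lies above $t\res\beta$ for cofinally many $\beta<\delta$, and then $t\res\delta=t'\res\delta\in P$ by (T1).

Apply (T3) in the second tower, with $s=\pi(t\res(\delta-1))$ if $\delta>0$. Take $f(\pi(b),\xi)=\chi(b,t\res\xi)$ for all tests $b\in P$ and all $\xi\in[\delta,\gamma]$ for which this is defined. There are only finitely many such pairs. We obtain $t^*$ with $t^*\res\delta\notin P'$. Now send $t\res\xi$ to $t^*\res\xi$ for $\delta\le\xi\le\gamma$.
\end{proof}

The existence proof combines Hausdorff's construction of independent families with the usual construction of the random graph.

\begin{lemma}\label{exists}
For every $\theta$ there is a $\theta$-tower such that $T_0$ is countably infinite and $B_\alpha$ maps onto $V_{\om+\alpha}$ for each $\alpha<\theta$.
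\end{lemma}
\begin{proof}
Write $R_\alpha=V_{\om+\alpha}$. In this proof, finite sequences are coded by the Quine-Rosser pairing function, so that every $R_\alpha$ is closed under finite sequences.

An \emph{instruction} is a sequence $z=\seq{n,h,a_1,\dots,a_k}$ with $n,k<\om$ and $h:2^k\to2$. We call $n$ its \emph{priority}. For a set $x$, let $z(x)=h(i_1,\dots,i_k)$, where $i_m=1$ iff $a_m\in x$. Distinct members of $R_{\alpha+1}$ differ on an element of $R_\alpha$. Hence:
\begin{itemize}
\item[$(\dagger)$] Every finite partial function from $R_{\alpha+1}$ to $2$ is computed by an instruction in $R_\alpha$ of any prescribed priority.
\end{itemize}

Let $B_\alpha$ be the set of instructions in $R_\alpha$. The map $z\mapsto a_1$ sends a subset of $B_\alpha$ onto $R_\alpha$. Let $T_\alpha$ be the set of sequences
\[
t=\seq{z_0,\eta_1,z_1,\dots,\eta_k,z_k}
\]
in which $\eta_1<\dots<\eta_k<\alpha$, and $z_0\in R_0$ and $z_i\in R_{\eta_i+1}$ are instructions. Then $T_\alpha\subseteq R_\alpha$, and $T_0$ is an infinite subset of $V_\om$. We obtain $t\res\beta$ by deleting the entries $\eta_i,z_i$ with $\eta_i\ge\beta$, so (T1) holds. We call $z_k$ the \emph{active} instruction of $t$. Formally, we take disjoint copies of all these sets.

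Let $b\in B_\alpha$ and $t\in T_{\alpha+j}$, where $j\in2$, and let $z$ be the active instruction of $t$. Define
\[
\chi(b,t)=\begin{cases}
z(\seq{j,b})&\text{if $z$ has higher priority than $b$,}\\
b(\seq{j,t})&\text{otherwise.}
\end{cases}
\]
The sequences $\seq{j,t}$ lie in $R_{\alpha+1}$. So (T2) follows from $(\dagger)$, by taking $b$ of any sufficiently high priority.

For (T3), let $\delta=\xi_0<\dots<\xi_m$ list $\delta$ and the ordinals occurring in $\dom(f)$. For each $i$, the finitely many sequences $\seq{j,b}$ relevant to level $\xi_i$ lie in $R_{\xi_i}$. We build $t$ in steps, starting from $s$ if $\delta>0$. At step $i$ we use $(\dagger)$ to choose an instruction $z$ which takes the required values on these sequences and has higher priority than all tests occurring in $\dom(f)$. There are three cases.
\begin{itemize}
\item If $\xi_i=0$, take $z\in R_0$ and begin $t$ with $z$.
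\item If $\xi_i=\eta+1$, take $z\in R_{\eta+1}$ and append $\eta,z$.
\item If $\xi_i$ is a limit, choose $\eta\in[\xi_{i-1},\xi_i)$ so that the relevant sequences lie in $R_\eta$. Take $z\in R_{\eta+1}$ and append $\eta,z$.
\end{itemize}
The instruction chosen at step $i$ is the active instruction of $t\res\xi_i$, so $t$ is as required. Varying the priority at step $0$ gives infinitely many values of $t\res\delta$.
\end{proof}

\begin{definition}
Let $\A$ be a $\theta$-tower and $\Lambda$ an injective function on $T_0$. Define the \emph{code} $e(x)$ of each element of $\A$ by recursion in the order $T_0,B_0,T_1,B_1,\dots$:
\begin{align*}
e(t)&=(0,0,\Lambda(t))&&(t\in T_0),\\
e(b)&=(1,\alpha,\{e(t)\mid t\in T_\alpha,\ \chi(b,t)=1\})&&(b\in B_\alpha),\\
e(t)&=(0,\alpha+1,\{e(b)\mid b\in B_\alpha,\ \chi(b,t)=1\})&&(t\in T_{\alpha+1}),\\
e(t)&=(0,\lambda,\{e(t\res\beta)\mid\beta<\lambda\})&&(t\in T_\lambda,\ \lambda\text{ limit}).
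\end{align*}
Let $[\A,\Lambda]$ be the range of $e$.
\end{definition}

\begin{lemma}\label{code}
The map $e$ is injective. If $\Pi:\A'\to\A$ is an isomorphism, then $[\A',\Lambda\circ\Pi]=[\A,\Lambda]$.
\end{lemma}
\begin{proof}
Both statements follow by induction along the recursion. For injectivity, two tests in $B_\alpha$ are separated by a node in $T_\alpha$, by (T3) with $\delta=0$ and $\gamma=\alpha$. Two nodes in $T_{\alpha+1}$ are separated by a test in $B_\alpha$, by (T2). At limit levels, use (T1).
\end{proof}

\section{Grounds of symmetric extensions}

We now label the base of a tower with generic objects and prove Theorem \ref{thmA}.

Let $M$ be a model, and let $\bb Q\in M$ be a poset which is atomless and weakly homogeneous in $M$. That is, every condition has two incompatible extensions, and for all $p,q$ some $\sigma\in\Aut(\bb Q)^M$ makes $\sigma(p)$ compatible with $q$. A sequence $\seq{g_n\mid n<\om}$ of filters on $\bb Q$ is \emph{independent} over $M$ if $g_0\times\dots\times g_k$ is $M$-generic for every $k$. Subsequences and permutations of an independent sequence are independent. For an $M$-generic $g\subseteq\bb Q$, let
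\[
\Lambda(g)=\{\sigma[g]\mid\sigma\in\Aut(\bb Q)^M\}.
\]
By weak homogeneity, the set of $p$ such that $\sigma(p)\le q$ for some $\sigma$ is dense. So every condition $q$ belongs to some member of $\Lambda(g)$. Since $\bb Q$ is atomless, the sets $\Lambda(g_n)$ of an independent sequence are pairwise distinct.

The following lemma is a standard homogeneity argument.

\begin{lemma}\label{labels}
Let $\seq{g_n\mid n<\om}$ be independent over $M$, and let $\vec\Lambda=\seq{\Lambda(g_n)\mid n<\om}$.
\begin{enumerate}
\item Every subset of $M$ in $M(\vec\Lambda)$ lies in $M[g_0,\dots,g_k]$ for some $k$.
\item In some generic extension, $M(\vec\Lambda)\subseteq M[h]$ for a filter $h$ which is $M$-generic on the finite support product of $\om$ copies of $\bb Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $k<\om$ and put $M'=M[g_0,\dots,g_{k-1}]$. Let $\bb F$ be the poset of finite partial functions from $\om\setminus k$ to $\bb Q$, ordered as a product. Force over the universe with finite sequences $\seq{h_k,\dots,h_{l-1}}$ such that $h_n\in\Lambda(g_n)$. We claim that the resulting sequence $h=\seq{h_n\mid n\ge k}$ is $M'$-generic on $\bb F$.

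Let $D\in M'$ be dense in $\bb F$, and let $\seq{h_k,\dots,h_{l-1}}$ be a condition. These filters are mutually generic over $M'$. So there is $d\in D$ with $[k,l)\subseteq\dom(d)$ and $d(n)\in h_n$ for $k\le n<l$. For the finitely many other $n\in\dom(d)$, choose $h_n\in\Lambda(g_n)$ containing $d(n)$. This proves the claim.

Since $\Lambda(h_n)=\Lambda(g_n)$, we have $\vec\Lambda\in M'[h]$. The case $k=0$ gives (2).

For (1), let $x\subseteq M$ belong to $L(M_\alpha\cup\{\vec\Lambda\})$. Then $x$ is definable in that model from $\vec\Lambda$, elements of $M$, and finitely many filters $\sigma[g_n]$. Choose $k$ so large that these filters lie in $M'$. Consider the automorphisms of $\bb F$ which act on finitely many coordinates by members of $\Aut(\bb Q)^M$. They do not change the value of the natural name for $\vec\Lambda$, and they can make any two conditions compatible. So each statement ``$m\in x$'', for $m\in M$, is decided by the empty condition. Hence $x\in M'$.
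\end{proof}

\begin{theorem}\label{main}
Let $M$ be a symmetric ground of $V$, and let $\bb Q\in M$ be atomless and weakly homogeneous. Suppose $\seq{g_n\mid n<\om}\in V$ is independent over $M$. Then $V$ has a ground $W\supseteq M$ such that:
\begin{enumerate}
\item Every subset of $M$ in $W$ lies in $M[g_0,\dots,g_k]$ for some $k$.
\item In some generic extension of $V$, we have $W\subseteq M[h]$ for a filter $h$ which is $M$-generic on the finite support product of $\om$ copies of $\bb Q$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $V=M(X)$, take $\alpha$ with $X\in V_{\om+\alpha}$, and let $\theta=\alpha+1$. Let $\A$ be a $\theta$-tower given by Lemma \ref{exists} in $V$, and let $\A'$ be one given by the same lemma in $M$. In each case we identify $T_0$ with $\om$. Let $\vec\Lambda=\seq{\Lambda(g_n)\mid n<\om}$, and put
\[
A=[\A,\vec\Lambda],\qquad W=M(A).
\]

First we show that $W$ is a ground of $V$. It is a symmetric ground by Theorem \ref{grig}. By Lemmas \ref{exists} and \ref{code}, $V$ contains a surjection $f:A\to V_{\om+\alpha}$. Let
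\[
E=\{(a,a')\in A\times A\mid f(a)\in f(a')\}\subseteq W.
\]
The relation $E$ is well-founded, and $f(a')=\{f(a)\mid(a,a')\in E\}$. So $f\in W(E)$, hence $X\in W(E)$ and $V=W(E)$. Lemma \ref{subset} now shows that $W$ is a ground.

Next, pass to a generic extension of $V$ in which $\A$ and $\A'$ are countable. By Lemma \ref{unique} there is an isomorphism $\Pi:\A'\to\A$, and it restricts to a permutation of $\om$. Let $\vec\Lambda'=\seq{\Lambda(g_{\Pi(n)})\mid n<\om}$. By Lemma \ref{code}, $A=[\A',\vec\Lambda']$. Since $\A'\in M$, it follows that $W\subseteq M(\vec\Lambda')$. Now apply Lemma \ref{labels} to the independent sequence $\seq{g_{\Pi(n)}\mid n<\om}$.
\end{proof}

\begin{corollary}\label{two}
Under the assumptions of Theorem \ref{main}, $M$ is the intersection of two grounds of $V$.
\end{corollary}
\begin{proof}
Apply the theorem to $\seq{g_{2n}\mid n<\om}$ and to $\seq{g_{2n+1}\mid n<\om}$, obtaining grounds $W_0$ and $W_1$. A subset of $M$ in $W_0\cap W_1$ lies in two mutually generic extensions of $M$, hence in $M$ by Theorem \ref{solovay}. So $W_0\cap W_1=M$ by Lemma \ref{minimal}.
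\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The columns of a Cohen real form an independent sequence for Cohen forcing. The finite support product of $\om$ copies of Cohen forcing is again Cohen forcing. Apply Theorem \ref{main} and Corollary \ref{two}.
\end{proof}

If we only care about sets of bounded rank, no assumption on $V$ is needed, and the ground can be made to look like the original model.

\begin{corollary}\label{local}
Let $V$ be a symmetric extension of a model $M$ of $\ZFC$, and let $\alpha$ be an ordinal. There are a generic extension $V'$ of $V$ and a ground $W$ of $V'$ such that $W_\alpha=M_\alpha$ and $V'_\alpha=V_\alpha$.
\end{corollary}
\begin{proof}
Take a generic extension $U$ of $V$ in which $V_\alpha$ is countable and which is a generic extension of $M$, say by $\bb P$. In $M$, take a regular $\ka$ greater than $|\bb P|$ and $|M_\alpha|$. Let $g$ be $U$-generic on $\Add(\ka,\om)^M$, and put $V'=V[g]$. By Easton's lemma, $U[g]$ has no new subsets of $V_\alpha$. Since $U\cap V'=V$, we get $V'_\alpha=V_\alpha$.

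Both $M$ and $V'$ are grounds of $U[g]$, so $M$ is a symmetric ground of $V'$. Apply Theorem \ref{main} in $V'$ to the coordinates of $g$. Every subset of $M_\alpha$ in the resulting ground $W$ lies in $M[g]$, hence in $M$. So $W_\alpha=M_\alpha$, by induction on rank.
\end{proof}

\section{The mantle and the generic mantle}

Throughout this section $\AC$ is forceable. Fix a definable symmetric ground $K$ satisfying $\AC$, as in Theorem \ref{usuba}. The following observation is implicit in \cite{U2}.

\begin{lemma}\label{gm}
$\gM=\MM^K$.
\end{lemma}
\begin{proof}
Let $\bb P$ force that $K$ is a ground. Let $V[G]$ be any generic extension, and let $H$ be $V[G]$-generic on $\bb P$. Both $V[H]$ and $V[G][H]$ are generic extensions of $K$, so both have mantle $\MM^K$ by Theorem \ref{ddg}. The first gives $\gM\subseteq\MM^K$. The second gives $\MM^K\subseteq\MM^{V[G]}$, because every ground of $V[G]$ is a ground of $V[G][H]$.
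\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $d$ be a Cohen real over $\gM=\MM^K$, and let $x\in V\setminus\gM$. By Theorem \ref{ddg} applied in $K$, there is a ground $K'$ of $K$ which omits $x$ and omits every member of $K_{\om+1}\setminus\MM^K$. Every dense subset of Cohen forcing in $K'$ then lies in $\gM$. So $d$ is Cohen over $K'$.

The model $K'$ is a symmetric ground of $V$. By Theorem \ref{thmA} it is the intersection of two grounds of $V$, and one of them omits $x$. Thus $\MM=\gM=\MM^K$, which is a model of $\ZFC$. Finally, $\gM\subseteq\MM^{V[G]}\subseteq\MM$ for every generic extension $V[G]$.
\end{proof}

\begin{corollary}\label{examples}
Suppose $\AC$ is forceable.
\begin{enumerate}
\item After adding one Cohen real, the mantle is $\gM$.
\item If $V$ contains a Cohen real over $K$, then $\MM=\MM^K$.
\item If there is no $\om_1$-sequence of distinct reals, then $\MM=\gM$, and $V$ has a proper ground. In particular this holds in $L(\bb R)$ under determinacy.
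\end{enumerate}
\end{corollary}
\begin{proof}
For (1), $K$ remains a symmetric ground of the extension, so the generic mantle is still $\MM^K$. Items (1) and (2) now follow from Theorem \ref{thmB}. In (3), the reals of $K$ are well-orderable, hence countable in $V$. So there is a Cohen real over $K$, and this real is not in $\MM$.
\end{proof}

Theorem \ref{thmA} does not assume that $\AC$ is forceable, but our proof of Theorem \ref{thmB} does.

\begin{question}
Suppose only that there is a proper class of L\"owenheim-Skolem cardinals in the sense of \cite{U2}. Does the mantle equal the generic mantle after adding a Cohen real?
\end{question}

\section{A rigid Suslin extension}

We turn to Theorem \ref{thmC}. By Theorem \ref{main}, independent generics can be used to remove sets from the mantle. So we need generic objects $u_n$, for $n<\om$, which can be omitted one at a time but which produce no homogeneous family of generics. We add them with one Suslin tree.

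For a function $s:\om\times\alpha\to2$, let $s\res\beta$ be its restriction to $\om\times\beta$. For $a\subseteq\om$, let $s|a$ be its restriction to $a\times\alpha$. Call $a$ \emph{simple} if it is finite or cofinite. A set of such functions, with the same $\alpha$, is \emph{closed under mixing} if it contains $s|a\cup t|(\om\setminus a)$ whenever it contains $s$ and $t$ and $a$ is simple.

Work in $L$. We define the levels $S_\alpha\subseteq2^{\om\times\alpha}$ of a tree $S$, for $\alpha<\om_1$. Let $S_0=\{\emptyset\}$. Let $S_{\alpha+1}$ consist of all extensions of members of $S_\alpha$ which take the value $1$ at only finitely many of the new arguments.

Suppose $\alpha$ is a limit. Let $\beta(\alpha)<\om_1$ be least such that $L_{\beta(\alpha)}$ contains a surjection from $\om$ onto $\alpha$. Let $\bb F_\alpha$ be the finite support product of $\om$ copies of $S_{<\alpha}$. Choose a filter on $\bb F_\alpha$ which meets every dense set lying in $L_{\beta(\alpha)}$. By meeting countably many further dense sets, arrange that its coordinates $t^k_\alpha$ ($k<\om$) are cofinal branches, and that every node of $S_{<\alpha}$ lies on one of them. For an eventually constant $f:\om\to\om$, let
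\[
t^f_\alpha(n,\xi)=t^{f(n)}_\alpha(n,\xi),
\]
and let $S_\alpha$ be the set of all $t^f_\alpha$.

By induction, the levels are countable and closed under mixing, initial segments of nodes are nodes, and each node extends to every higher level. Write $S|a=\{s|a\mid s\in S\}$. Closure under mixing has the following consequence. If $\om$ is partitioned into finitely many nonempty simple sets $a_i$, then $s\mapsto\seq{s|a_i}_i$ is a dense embedding of $S$ into $\prod_iS|a_i$. The same holds for $S_{<\alpha}$ when $\alpha$ is a limit.

Let $\bb S$ be Sacks forcing, and let $c\subseteq\om$ be a Sacks real over $L$. In the rest of this section, $K$ is either $L$ or $L[c]$, and $\Theta$ is a large regular cardinal. In $K$, call a countable $N\prec H_\Theta$ with $S\in N$ \emph{good} if $\seq{t^k_\alpha\mid k<\om}$ is $\bar N$-generic on $\bb F_\alpha$. Here $\alpha=N\cap\om_1$, and $\bar N$ is the transitive collapse of $N$.

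\begin{lemma}\label{good}
In $K$, every $x\in H_\Theta$ belongs to a good $N$.
\end{lemma}
\begin{proof}
In $L$, every countable $N\prec L_\Theta$ containing $S$ is good. Indeed, $\bar N=L_\beta$ for some $\beta$, and $\alpha$ is uncountable in $\bar N$, so $\beta<\beta(\alpha)$.

For $L[c]$ we use a density argument. Given $p\in\bb S$ and a name $\dot x$, take such an $N$ in $L$ containing $p$ and $\dot x$. Write $\vec t=\seq{t^k_\alpha\mid k<\om}$. Enumerate as $\seq{D_n\mid n<\om}$ the dense open subsets of $\bb S\cap N$ which lie in the countable model $\bar N[\vec t\,]$. The set $\bb S\cap N$ is closed under finite unions and under restriction to a node. So the usual fusion construction gives a fusion sequence below $p$ whose $(n+1)$-st term is a finite union of members of $D_n$ with incomparable stems.

Its intersection forces that $c$ is generic over $\bar N[\vec t\,]$ for $\bb S\cap N$. In that case $N[c]\prec H_\Theta^{L[c]}$ has collapse $\bar N[c]$, and $N[c]\cap\om_1=\alpha$. By the product lemma, $\vec t$ is generic over $\bar N[c]$. So $N[c]$ is good.
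\end{proof}

\begin{lemma}\label{pairs}
Let $N$ be good, $\alpha=N\cap\om_1$, and $s,t\in S_\alpha$. Then $s$ and $t$ are $\bar N$-generic on $S_{<\alpha}$. There is a simple $a$ such that $s|a=t|a$ and $\bar N[s]\cap\bar N[t]=\bar N[t|a]$.
\end{lemma}
\begin{proof}
Let $s=t^f_\alpha$ and $t=t^{f'}_\alpha$, and put $a=\{n\mid f(n)=f'(n)\}$. Take $m$ such that $f$ and $f'$ are constant on $[m,\om)$. Partition $\om$ into the sets $\{0\},\dots,\{m-1\},[m,\om)$. By the dense embedding above, the blocks $t^k_\alpha|I$, for $k<\om$ and $I$ in this partition, are mutually generic over $\bar N$.

Each of $s$ and $t$ consists of one block for each $I$, and they use the same block exactly when $I\subseteq a$. So both are generic, and their remaining blocks are mutually generic over $\bar N[t|a]$. Solovay's argument for Theorem \ref{solovay} gives the last assertion.
\end{proof}

It follows that $S$ is Suslin in $K$. Indeed, if a maximal antichain belongs to a good $N$, then every node of level $N\cap\om_1$ extends a member of it. In particular, $S$ adds no countable sequence of ordinals to $K$.

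Let $u:\om\times\om_1\to2$ be a branch of $S$ generic over $L[c]$, and write $u_n=u|\{n\}$. The next lemma is the rigidity property we need.

\begin{lemma}\label{rigid}
Let $\bb A\in K$ be a complete subalgebra of $\bb B=\ro(S)^K$. Then in $K[u]$ there are only countably many $K$-generic filters on $\bb A$.
\end{lemma}
\begin{proof}
Work in $K$, and let $\dot G$ name the generic filter on $\bb B$. For simple $a$, let $O_a$ be the set of $p\in S$ such that $p\Vdash\dot G\cap\bb A=\tau^{\dot u|a}$ for some $(S|a)$-name $\tau$. Let $I_a$ be a maximal antichain in $O_a$, and choose such a name $\tau_{a,p}$ for each $p\in I_a$. There are only countably many names $\tau_{a,p}$. We show that every $K$-generic $g\subseteq\bb A$ in $K[u]$ equals $\tau_{a,p}^{u|a}$ for some $a$ and $p$.

Take a good $N$ containing $\bb A$, a name for $g$, and the families just chosen. Let $\alpha=N\cap\om_1$ and $s=u\res\alpha$. Since $S$ is c.c.c., the collapsing map of $N$ extends to an isomorphism $\pi:N[u]\to\bar N[s]$.

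For $t\in S_\alpha$, put
\[
G_t=\{b\in\bb B\cap N\mid t\le b\},\qquad d_t=\bigwedge(G_t\cap\bb A)\in\bb A.
\]
By Lemma \ref{pairs}, $\pi[G_t]$ is the $\bar N$-generic ultrafilter determined by $t$. Since $t\le d_t$, we have $\bigvee_{t\in S_\alpha}d_t=1$. So $d_t\in g$ for some $t$. For this $t$ we have $g\cap N=G_t\cap\bb A$, because the right side is an ultrafilter on $\bb A\cap N$. Therefore
\[
\pi(g)=\pi[G_t\cap\bb A]\in\bar N[s]\cap\bar N[t].
\]

Let $a$ be as in Lemma \ref{pairs}. Then $\pi[G_t\cap\bb A]$ is the value under $t|a$ of a name in $\bar N$, and some initial segment of $t$ forces this over $\bar N$. By elementarity, that initial segment lies in $O_a$. By genericity, $t$ extends some $p\in I_a$. Hence
\[
\pi(g)=\pi(\tau_{a,p})^{t|a}=\pi(\tau_{a,p})^{s|a}=\pi\bigl(\tau_{a,p}^{u|a}\bigr),
\]
and so $g=\tau_{a,p}^{u|a}$.
\end{proof}

\section{When the mantle is not a model of ZF}

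We keep the notation $S$, $c$, $u$. Let $\bb P=\bb S\times S$, and let $G$ be the corresponding generic filter, so $L[G]=L[c][u]$. The poset $\bb P$ has size $\aleph_1$ and preserves cardinals and $\mathsf{GCH}$. Put $\ka=\om_3$ and
\begin{align*}
M^0&=L[u],&\bb Q_0&=\Add(\ka,\ka^+)^{M^0},\\
M^1&=L[c,u|c],&\bb Q_1&=\Add(\ka,\om)^{M^1}.
\end{align*}
Let $H_0\times H_1$ be $L[G]$-generic on $\bb Q=\bb Q_0\times\bb Q_1$. Our final model is
\[
V=L(\p(\ka))^U,\qquad\text{where }U=L[G][H_0\times H_1].
\]
Note that $u_n\in M^0\cap M^1$ for $n\in c$. We will show that $u_n$ is in the mantle of $V$ exactly when $n\in c$, while $c$ itself is not in the mantle.

Let $\bb B_0$ and $\bb B_1$ be the complete subalgebras of $\ro(\bb P)$ generated by the natural names for $u$ and for $(c,u|c)$. Thus $M^i=L[G\cap\bb B_i]$. In $L$, let $\bb T$ be the poset of pairs $q=(\dot q_0,\dot q_1)$, where $\dot q_i$ is a $\bb B_i$-name forced to lie in $\dot{\bb Q}_i$. Put $q'\le q$ if it is forced that $\dot q'_i\le\dot q_i$ for both $i$. Then $\bb T$ is $\ka$-closed in $L$.

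We regard $(p,q)\in\bb P\times\bb T$ as a condition of $\bb P*\dot{\bb Q}$. Then:
\begin{itemize}
\item[$(*)$] Every condition below $(p,q)$ has an extension $(p',q')$ with $q'\le q$ in $\bb T$.
\end{itemize}
To see this, strengthen the first coordinate of the given condition until it identifies the other two with $\bb B_i$-names $\dot r_i$. Let $\dot q'_i$ name $\dot r_i$ if that is a condition below $\dot q_i$, and $\dot q_i$ otherwise.

So $\bb P\times\bb T$ projects onto $\bb P*\dot{\bb Q}$. By Easton's lemma, every sequence of ordinals of length $<\ka$ in $U$ lies in $L[G]$.

\begin{lemma}\label{basic}
$V$ satisfies $\DC$ and does not satisfy $\AC$. The models $L$, $M^0$ and $M^1$ are symmetric grounds of $V$. In particular, $\AC$ is forceable over $V$.
\end{lemma}
\begin{proof}
The models $L$, $M^0$, $M^1$ are included in $V$, and all four are grounds of $U$ by Theorem \ref{grig}. Every set in $V$ is definable in $V$ from an ordinal and a subset of $\ka$. So $\DC$ passes from $U$ to $V$ by the usual argument for $L(\bb R)$.

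Suppose $\p(\ka)$ is well-orderable in $V$. Then there is $w\subseteq\ka$ such that, in $U$, every subset of $\ka$ is ordinal definable from $w$. By the $\Delta$-system lemma, $\bb Q_0$ is $\ka^+$-c.c.\ in $L[G][H_1]$. So $w\in L[G][H_1][H_0\res\eta]$ for some $\eta<\ka^+$. The remaining forcing is weakly homogeneous, so this model contains every subset of $\ka$ in $U$. But it does not contain the $\eta$-th coordinate of $H_0$.
\end{proof}

The next two lemmas give a lower bound on the grounds of $V$.

\begin{lemma}\label{largest}
For every model $W\subseteq U$, there is a model $Z\subseteq W\cap L[G]$ of $\ZFC$ which contains every set of ordinals in $W\cap L[G]$.
\end{lemma}
\begin{proof}
Let $K=L[c]$ if $c\in W$, and $K=L$ otherwise. We first check that every set of ordinals $y\in W\cap L[G]$ lies in $K[u]$. This is clear if $c\in W$, so suppose $c\notin W$ and $y\notin L[u]$. Since $L[u]$ has no new reals, $c$ is a Sacks real over $L[u]$. Apply the proof of the minimality of Sacks forcing \cite[Chapter 15]{J} in $L[u]$. It gives a condition $p$ in the generic filter and ordinals $\xi_v$, for the splitting nodes $v$ of $p$, such that the two halves of $p$ above $v$ decide ``$\xi_v\in\dot y$'' in opposite ways. These data are countable, so they lie in $L$. From them and $y$ we can compute $c$. Hence $c\in L[y]\subseteq W$, a contradiction.

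Let $z$ be the set of triples $(\bb A,d,b)$ such that:
\begin{itemize}
\item $\bb A\in K$ is a complete subalgebra of $\ro(S)^K$;
\item in $W$ there is exactly one $K$-generic filter on $\bb A$ containing $d$;
\item this filter contains $b$.
\end{itemize}
Then $z\in W$. In $K$, the algebra $\ro(S)$ has size $\aleph_1$, so $z$ is a subset of a set of $K$ of size $\aleph_2$. Hence $z\in L[G]$. Put $Z=K[z]$. This is a model of $\ZFC$ included in $W\cap L[G]$.

Let $y\in W\cap L[G]$ be a set of ordinals. Since $y\in K[u]$, we have $K[y]=K[g]$ for a $K$-generic filter $g$ on some $\bb A$ as above. Note that $g\in W$. By Lemma \ref{rigid}, $K[u]$ has only countably many other $K$-generic filters $g'$ on $\bb A$. For each of them choose an element of $g\setminus g'$. The set of chosen elements is countable, so it lies in $K$, and its infimum $d$ lies in $g$. Thus $g$ is the only $K$-generic filter on $\bb A$ in $K[u]$ which contains $d$.

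Every filter on $\bb A$ in $W$ is coded by a subset of $\om_1$. So it lies in $L[G]$, and hence in $K[u]$ by the first paragraph. It follows that $g=\{b\mid(\bb A,d,b)\in z\}$, and $y\in Z$.
\end{proof}

Call a set of ordinals \emph{small} if it belongs to $L$ and has size at most $\aleph_1$ there.

\begin{lemma}\label{approx}
Let $Z\subseteq L[G]$ be a model of $\ZFC$, and suppose $u_n\notin Z$ for some $n\in c$. Let $y\in U$ be a set of ordinals such that $y\cap\sigma\in Z$ for every small $\sigma$. Then $y\in L[G]$.
\end{lemma}
\begin{proof}
Write $Z=L[G\cap\bb D]$, where $\bb D$ is a complete subalgebra of $\ro(\bb P)$. Suppose that $(p_0,q_0)$ forces the hypotheses for this $n$ and $\bb D$, and forces $\dot y\notin L[\dot G]$. Work in $L$. Say that $(p,q)$ \emph{reads} $\sigma$ as $\tau$ if $\tau$ is a $\bb D$-name and $(p,q)\Vdash\dot y\cap\sigma=\tau$.

\medskip
\noindent\emph{Claim 1.} There are $p_1\le p_0$ and $q_1\le q_0$ such that, for all $q\le q_1$ and all small $\sigma$, some $(p_1,q')$ with $q'\le q$ reads $\sigma$.

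\smallskip
Suppose not. Run through the $\aleph_1$ conditions $p\le p_0$, building a decreasing sequence of terms $q^p\le q_0$ and small sets $\sigma_p$, such that no $(p,q')$ with $q'\le q^p$ reads $\sigma_p$. Let $q$ be a lower bound of these terms, and let $\sigma=\bigcup_p\sigma_p$. By the hypothesis and $(*)$, some $(p,q')$ with $p\le p_0$ and $q'\le q$ reads $\sigma$. It then reads $\sigma_p$, a contradiction.

\medskip
\noindent\emph{Claim 2.} For every $q\le q_1$ there are $q^0,q^1\le q$, a small $\sigma$, and names $\tau^0,\tau^1$, such that $(p_1,q^i)$ reads $\sigma$ as $\tau^i$ and $p_1\Vdash\tau^0\neq\tau^1$.

\smallskip
Run through the conditions $p\le p_1$, building two decreasing sequences of terms below $q$. At the step for $p$, let $r^0$ and $r^1$ be lower bounds of the two sequences so far. Since $\dot y$ is forced not to lie in $L[\dot G]$, there are $p'\le p$ and $\xi_p$ such that $p'$ forces that $r^0$ does not decide ``$\xi_p\in\dot y$''. By $(*)$, strengthen $p'$ and $r^1$ so that together they decide this statement. By $(*)$ again, strengthen $p'$ further, together with $r^0$, so that they decide it in the opposite way.

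At the end, let $\sigma=\{\xi_p\mid p\le p_1\}$. Take lower bounds of the two sequences, and strengthen them by Claim 1 to terms $q^i$ such that $(p_1,q^i)$ reads $\sigma$, say as $\tau^i$. The conditions $p'$ constructed above are dense below $p_1$, and each forces $\tau^0\neq\tau^1$. This proves the claim.

\medskip
Now define terms $q_v\le q_1$ for $v\in2^{<\om_1}$ by recursion, starting with $q_1$ and taking lower bounds at limits. Given $q_v$, use Claim 2 to obtain $q_{v^\frown0}$, $q_{v^\frown1}$, a small set $\sigma_v$, and names $\tau_{v^\frown0}$, $\tau_{v^\frown1}$. The set $\sigma=\bigcup_v\sigma_v$ is small.

Take any $L$-generic filter on $\bb P$ containing $p_1$, and let $c,u,M^i,Z$ now refer to this filter. View $u_n$ as a function $r:\om_1\to2$. Its proper initial segments lie in $L$. The sequence $\seq{q_{r\res\xi}\mid\xi<\om_1}$ lies in $L[r]$. Since $n\in c$, it lies in both $M^0$ and $M^1$. So the values of its $i$-th coordinates form a decreasing sequence in $\bb Q_i$ which belongs to $M^i$. By closure in $M^0$ and $M^1$, these values have a lower bound in $\bb Q$.

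Force below this bound, and let $y$ be the value of $\dot y$. Then $y\cap\sigma\in Z$, and the values of the names $\tau_v$ form a family in $Z$. For each $\xi$, the bit $r(\xi)$ is the unique $i$ such that $y\cap\sigma_{r\res\xi}$ is the value of $\tau_{(r\res\xi)^\frown i}$. So $Z$ can compute $r$ by recursion. This contradicts $u_n\notin Z$.
\end{proof}

\begin{proposition}\label{lower}
If $n\in c$, then $u_n$ belongs to every ground of $V$.
\end{proposition}
\begin{proof}
Suppose $W$ is a ground with $u_n\notin W$, and let $Z$ be given by Lemma \ref{largest}. Let $y\in W$ be a set of ordinals. For small $\sigma$, the set $y\cap\sigma$ lies in $W\cap L[G]$, hence in $Z$. By Lemma \ref{approx}, $y\in L[G]$, so $y\in Z$. Lemma \ref{minimal} now gives $W=Z$. Thus $V$ is a generic extension of a model of $\ZFC$, contrary to Lemma \ref{basic}.
\end{proof}

The upper bound comes from Theorem \ref{main}.

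\begin{proposition}\label{upper}
$V$ has grounds $W_0$ and $W_1$ such that $c\notin W_0$, and $W_1$ contains no cofinal branch of $S|\{n\}$ for any $n\notin c$.
\end{proposition}
\begin{proof}
The first $\om$ coordinates of $H_i$ form a sequence of filters on $\Add(\ka,1)^{M^i}$ which is independent over $M^i$. This sequence is coded by a subset of $\ka$, so it lies in $V$. Apply Theorem \ref{main} to the symmetric ground $M^i$, obtaining a ground $W_i$. The poset $\Add(\ka,1)^{M^i}$ is $\ka$-closed in $M^i$, so every subset of $\om\times\om_1\times2$ in $W_i$ lies in $M^i$.

Since $M^0$ has only constructible reals, $c\notin W_0$. Now let $n\notin c$ and $a=\om\setminus\{n\}$. Then $M^1\subseteq L[c][u|a]$. In $L[c]$, the tree $S$ is c.c.c.\ and embeds densely into $S|a\times S|\{n\}$. So $S|\{n\}$ is c.c.c.\ in $L[c][u|a]$. Every node of this tree splits, so it has no cofinal branch there. Hence it has none in $W_1$.
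\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Lemma \ref{basic}, $V$ is a symmetric extension of $L$ satisfying $\DC$, and (1) holds. Propositions \ref{lower} and \ref{upper} give
\[
c=\{n<\om\mid\MM\text{ contains a cofinal branch of }S|\{n\}\}.
\]
So $c$ is definable over $\MM$ from the parameter $S\in L$. But $c\notin\MM$, because $c\notin W_0$. Hence Separation fails in $\MM$.

Suppose some $P\in\MM$ contains every subset of $\om\times\om_1\times2$ which lies in $\MM$. Since $\MM$ is transitive, $c$ is then the set of $n$ such that $P$ contains a cofinal branch of $S|\{n\}$. As $P\in W_0$, this gives $c\in W_0$, a contradiction. Hence Power Set fails in $\MM$, and (2) holds.

Finally, $\gM=\MM^L=L$ by Lemma \ref{gm}, and $\MM\ne L$ by (2). By Corollary \ref{examples}, the mantle becomes $L$ after adding a Cohen real. This proves (3).
\end{proof}

\end{document}
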